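\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathcal S^n}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of uniform Lipschitz regularity]
{A short proof of uniform Lipschitz regularity for two-phase fully nonlinear
singular perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nascimento, Sobral, and Teixeira showed that viscosity solutions of the
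uniformly elliptic equation
$$
F(D^2u_\eps)=\frac{\alpha}{\eps}\beta\left(\frac{u_\eps}{\eps}\right)
\qquad\text{in }B_1\subset\R^n
$$
obey an interior gradient bound of order
$\norm{u_\eps}_{L^\infty(B_1)}+\sqrt\alpha$, uniformly in $\eps$, even when
they change sign. We give a short proof of their theorem from the classical
interior $C^{1,\sigma}$ estimate and the comparison principle, using no
free-boundary theory. After composition with the inverse of a planar profile,
a flat solution approaches linear functions at a geometric rate, down to the
scale of the reaction layer. A single blow-up then gives the estimate. The
argument does not require $\beta$ to have a sign.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Reaction layers and the two-phase problem}

In models of flame propagation, a reaction of size $1/\eps$ acts where the
unknown is within $\eps$ of a critical value. One expects a free-boundary
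problem as $\eps\downarrow0$, and the passage to the limit starts from a
gradient bound that does not depend on $\eps$. For nonnegative solutions such
bounds go back to Berestycki, Caffarelli, and Nirenberg \cite{BCN}; the fully
nonlinear case is due to Ricarte and Teixeira \cite{RT}.

When the solution changes sign, the reaction controls the difference of the
squared slopes on the two sides of the layer, but neither slope separately.
For the Laplacian, the missing bound comes from the monotonicity formula of
Alt, Caffarelli, and Friedman \cite{ACF} and its variants; see
\cite[Section~5]{CJK}. Pellegrino and Teixeira \cite{PT} recently found a
direct proof for linear operators with constant coefficients, valid also in
Hilbert space. They localize Modica's gradient inequality \cite{Modica}, and
their computation uses the linearity of the operator.

For fully nonlinear problems with a sharp interface, Lipschitz regularity was
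proved by De Silva and Savin \cite{DS}. Their argument invokes the flatness
theory of De Silva, Ferrari, and Salsa \cite{DFS}, which in turn requires the
regularity of a nonlinear transmission problem. Nascimento, Sobral, and
Teixeira \cite{NST} built on \cite{DS} to obtain the uniform estimate for the
singularly perturbed equation. We know of no other proof for general fully
nonlinear operators. Here we show that the sharp-interface theory can be
bypassed altogether.

\subsection{Main result and comparison with the original proof}

Let $n\geq2$, $\eps>0$, and $\alpha\geq0$, and let $\beta\in C(\R)$ vanish
outside $[-1,1]$. The equation under study is
\begin{equation}\label{eq:main}
F(D^2u_\eps)=\frac{\alpha}{\eps}\beta\left(\frac{u_\eps}{\eps}\right)
\qquad\text{in }B_1\subset\R^n.
\end{equation}

\begin{theorem}[Uniform Lipschitz estimate]\label{thm:main}
Suppose that $F$ is $(\lambda,\Lambda)$-elliptic and $F(0)=0$. Every
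viscosity solution $u_\eps\in C(B_1)$ of \eqref{eq:main} satisfies
\begin{equation}\label{eq:main-estimate}
\norm{\nabla u_\eps}_{L^\infty(B_{1/2})}
\leq
C\left(\norm{u_\eps}_{L^\infty(B_1)}
+\sqrt{\alpha\norm{\beta}_{L^\infty(\R)}}\right),
\qquad C=C(n,\lambda,\Lambda).
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{NST}, where $\beta\geq0$ and the constant
depends on $\beta$. The order $\sqrt\alpha$ is optimal, by the radial
examples in \cite[Section~7]{NST}.

The proof in \cite{NST} combines a uniform H\"older estimate, convergence to
a two-phase free-boundary problem, a direction-dependent version of
\cite{DS}, and an adaptation of the sharp-interface Harnack and flatness
iterations to positive thickness. It also needs a stopping argument for
slopes whose increments may not be summable, and a weighted seminorm that
joins the estimates inside and outside the layer. None of these steps occurs
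below. Apart from elementary properties of viscosity solutions, we quote only
Theorems~\ref{thm:interior} and~\ref{thm:comparison}.

\subsection{Structure of the proof}

Write the equation as $F(D^2u)=f(u)$. Dividing $u$ by a large slope makes the
strength $\gamma$ of the reaction, an upper bound for $\norm{f}_{L^1}$, small.
For each vector $p$ of length about one there is then an increasing function
$T_p$, close to the identity, such that $T_p^{-1}(p\cdot x)$ is an exact
solution. We measure the flatness of $u$ by
$$
e=\norm{T_p(u)-p\cdot x}_{L^\infty(B_1)}.
$$

The main point is that $(T_p(u)-p\cdot x)/e$ is close to a solution of a
homogeneous equation in the whole ball as soon as $e$, $\gamma$, and the
thickness $\eta$ of the layer are small, \emph{with no relation among the
three}. Two observations give this. First, bending a planar solution by $e$
produces an error in the equation that is bounded by a function of $u$ with
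integral $O(e(\gamma+\eta))$. A change of $T_p$ of size $o(e)$ absorbs the
error. Second, the normalized functions are compact away from one hyperplane,
and comparison in a thin slab shows that convergence cannot fail on a
hyperplane alone.

It follows that $e$ is halved from one scale to the next, even when it is
much smaller than $\gamma$. The changes of $p$ form a geometric series, so a
solution that is close to $p\cdot x$ has gradient close to $p$ at the origin.
If Theorem~\ref{thm:main} failed, a blow-up would produce solutions
converging to a linear function of slope one while having slope at least two
at the origin.

\subsection{Attribution and machine assistance}

The strategy of reaching a flat configuration through a homogeneous limit at
large slopes is that of \cite{DS}. From \cite{NST} we take the planar
profiles and their Lipschitz dependence on the direction (Section~4.2 there),
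the use of added convexity in the profile to dominate errors (Lemmas~4.1
and~4.2), and the idea of stopping at the scale of the layer (Lemma~5.5, the
closest antecedent of our Proposition~\ref{prop:slope}). All that we need of
this is proved below. The linearization about affine functions in
\cite[Lemma~5.6]{NST} requires $\gamma=o(e)$. Our simplification comes from
the two observations above, which remove that restriction.

The remaining devices are classical. Improvement of flatness by compactness
follows \cite{Caffarelli,Savin,DeSilva}, and composition with an inverse
profile is familiar from phase transitions \cite{BSS}. We use perturbed test
functions in the spirit of Evans \cite{Evans}, the relaxed limits of Barles
and Perthame \cite{BP}, and point selection followed by a Liouville theorem,
as in \cite{PQS}. That test functions with vanishing gradient can be avoided
is known from \cite[Lemma~6]{IS} and \cite[Lemma~2.5]{DS}.

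This paper was written by an AI system. The proof has not been formalized.

\subsection{Organization of the paper}

Section~\ref{sec:pre} contains the notation and the quoted results, and
Section~\ref{sec:normalization} reduces Theorem~\ref{thm:main} to a statement
about small solutions with bounded gradient. Section~\ref{sec:planar}
introduces the maps $T_p$ and identifies the limiting equation. The flatness
iteration is carried out in Section~\ref{sec:flatness}, and the blow-up in
Section~\ref{sec:completion}.

\section{Preliminaries}\label{sec:pre}

For $M$ in the space $\Sn$ of symmetric matrices, $|M|$ is the sum of the
absolute values of the eigenvalues. A constant is \emph{universal} if it
depends only on $n$, $\lambda$, and $\Lambda$. The letter $C$ without a
subscript stands for such constants.

\begin{definition}[Elliptic operators]
Given $0<\lambda\leq\Lambda$, let $\EE$ be the set of $F:\Sn\to\R$ with
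$F(0)=0$ that are $(\lambda,\Lambda)$-elliptic, that is,
$$
\lambda\tr N\leq F(M+N)-F(M)\leq\Lambda\tr N
\qquad\text{whenever }N\geq0.
$$
\end{definition}

The class $\EE$ is invariant under $F\mapsto tF(\cdot/t)$ for $t\neq0$. Its
elements satisfy $|F(M)-F(N)|\leq\Lambda|M-N|$. Hence $\EE$ is compact under
locally uniform convergence, and
\begin{equation}\label{eq:additive}
|F(M+N)-F(M)-F(N)|\leq2\Lambda\min\{|M|,|N|\}
\qquad\text{for all }M,N\in\Sn.
\end{equation}

Equations and differential inequalities are meant in the viscosity sense.
Thus $F(D^2u)\leq g$ means that $F(D^2\phi(x))\leq g(x)$ whenever
$\phi\in C^2$ and $u-\phi$ has a local minimum at $x$. It suffices to test
with quadratic polynomials. The two results we quote are the following; see
\cite[Corollary~5.7 and Theorem~8.3]{CC} for the first and
\cite[Theorem~3.3 and Section~5.C]{CIL} for the second.

\begin{theorem}[Interior estimate]\label{thm:interior}
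There are universal $\sigma\in(0,1)$ and $C_0$ with the following property.
If $F\in\EE$, if $h,g\in C(B_1)$ are bounded, and if $F(D^2h)=g$ in $B_1$,
then $h\in C^1(B_1)$ and
$$
\norm{\nabla h}_{L^\infty(B_{1/2})}+[\nabla h]_{C^{0,\sigma}(B_{1/2})}
\leq C_0\left(\norm{h}_{L^\infty(B_1)}+\norm{g}_{L^\infty(B_1)}\right).
$$
\end{theorem}

\begin{theorem}[Comparison]\label{thm:comparison}
Let $F\in\EE$, let $D$ be bounded and open, and let $v$ and $-z$ be upper
semicontinuous on $\overline D$. If $F(D^2v)\geq0$ and $F(D^2z)\leq-1$ in
$D$, and $v\leq z$ on $\partial D$, then $v\leq z$ in $D$.
\end{theorem}

The \emph{relaxed limits} of a uniformly bounded sequence of continuous
functions $w_j$ are
$$
w_*(x):=\liminf_{j\to\infty,\ y\to x}w_j(y),
\qquad
w^*(x):=\limsup_{j\to\infty,\ y\to x}w_j(y).
$$
They are lower and upper semicontinuous, respectively, and they agree on an
open set exactly when $w_j$ converges locally uniformly there. If $P$ is
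continuous and $w_*-P$ has a strict local minimum at $x_0$, then, along a
subsequence, $w_j-P$ has local minima at points $x_j\to x_0$; see
\cite[Section~6]{CIL}.

We work with a class of equations that is closed under rescaling.

\begin{definition}[Strength and thickness]\label{def:solution}
A continuous function $u$ is a \emph{solution of strength $\gamma\geq0$ and
thickness $\eta>0$} if
$$
F(D^2u)=f(u),
$$
where $F\in\EE$, the function $f\in C(\R)$ vanishes outside a closed interval
$I$ of length $\eta$, and $|f|\leq\gamma/\eta$.
\end{definition}

In particular, $\norm{f}_{L^1}\leq\gamma$. Since $f$ is bounded, solutions
are of class $C^1$ by Theorem~\ref{thm:interior}. Equation \eqref{eq:main}
corresponds to $\gamma=2\alpha\norm{\beta}_{L^\infty}$ and $\eta=2\eps$. For
$r,L>0$, the function
\begin{equation}\label{eq:scaling}
\widetilde u(x):=\frac{u(x_0+rx)-u(x_0)}{Lr}
\end{equation}
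is a solution of strength $\gamma/L^2$ and thickness $\eta/(Lr)$, with data
$$
\widetilde F(M)=\frac rL F\left(\frac Lr M\right),
\qquad
\widetilde f(s)=\frac rL f\bigl(u(x_0)+Lrs\bigr).
$$

\section{Normalization}\label{sec:normalization}

By centering at a point where a weighted gradient is largest, we may assume
a Lipschitz bound from the outset. The task is then to improve it at the
center.

\begin{theorem}[Normalized estimate]\label{thm:normalized}
There is a universal $\delta_1>0$ with the following property. If $v$ is a
solution in $B_1$ of strength at most $\delta_1$ and of any thickness, and
$$
v(0)=0,\qquad
\norm{v}_{L^\infty(B_1)}\leq\delta_1,\qquad
\norm{\nabla v}_{L^\infty(B_1)}\leq4,
$$
then $|\nabla v(0)|<2$.
\end{theorem}

\begin{proposition}[Reduction]\label{prop:reduction}
Theorem~\ref{thm:main} is a consequence of Theorem~\ref{thm:normalized}.
\end{proposition}

\begin{proof}
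Put $u:=u_\eps$ and $\gamma:=2\alpha\norm{\beta}_{L^\infty}$. Let $N$ be the
maximum of $(\frac34-|x|)|\nabla u(x)|$ over $\overline B_{3/4}$, attained at
$x_0$. We may assume that $N>0$. Set
$$
r:=\tfrac12\left(\tfrac34-|x_0|\right),
\qquad
L:=\tfrac12|\nabla u(x_0)|,
\qquad\text{so that}\qquad
N=4Lr\leq2L.
$$
The weight is at least $r$ on $B_r(x_0)$, so $|\nabla u|\leq4L$ there. The
function $\widetilde u$ in \eqref{eq:scaling} therefore satisfies
$\widetilde u(0)=0$, $|\nabla\widetilde u|\leq4$ in $B_1$, and
$|\nabla\widetilde u(0)|=2$. Its supremum norm in $B_1$ is at most
$8\norm{u}_{L^\infty(B_1)}/N$, and its strength is at most $4\gamma/N^2$. By
Theorem~\ref{thm:normalized}, one of these two numbers exceeds $\delta_1$.
Hence
\[
\norm{\nabla u}_{L^\infty(B_{1/2})}\leq4N
\leq C\left(\norm{u}_{L^\infty(B_1)}+\sqrt\gamma\right).
\qedhere
\]
\end{proof}

\section{Planar profiles and the limiting equation}\label{sec:planar}

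We construct a change of unknown that turns planar solutions into linear
functions. We then show that, in the new unknown, a weak reaction leaves no
trace in the limit. From now on all strengths are at most $\lambda/16$.

\subsection{Straightening the planar solutions}

For $g\in C(\R)$ with $\norm{g}_{L^1}\leq1/4$, define
$$
T[g](t):=\int_0^t\left(1+2\int_0^s g(\tau)\,d\tau\right)^{-1/2}ds.
$$
This is a $C^2$ diffeomorphism of $\R$ with $\frac12\leq T[g]'\leq2$, and it
is affine on every interval where $g=0$. Its inverse $\varphi$ satisfies
$(\varphi')^2=1+2\int_0^\varphi g$, so that
\begin{equation}\label{eq:ode}
\varphi''=g(\varphi),
\qquad
|\varphi'-1|\leq2\norm{g}_{L^1}.
\end{equation}
Since $y\mapsto(1+2y)^{-1/2}$ is $3$-Lipschitz on $[-\frac14,\frac14]$, any
two such functions $g,\widehat g$ satisfy
\begin{equation}\label{eq:T-lipschitz}
|T[g](t)-T[\widehat g](t)|\leq3\norm{g-\widehat g}_{L^1}|t|.
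\end{equation}

Let $F$ and $f$ be as in Definition~\ref{def:solution}, and let
$\frac12\leq|p|\leq2$. The continuous function $t\mapsto F(t\,p\otimes p)$
vanishes at zero and has difference quotients at least $\lambda/4$. There is
thus a unique $g_p\in C(\R)$ with
\begin{equation}\label{eq:gp}
F\bigl(g_p(s)\,p\otimes p\bigr)=f(s),
\qquad\text{and}\qquad
|g_p|\leq\frac4\lambda|f|.
\end{equation}
As $\gamma\leq\lambda/16$, we may set
$$
T_p:=T[g_p].
$$
By \eqref{eq:ode} and \eqref{eq:gp}, the function $T_p^{-1}(p\cdot x)$ solves
$F(D^2u)=f(u)$.

\begin{lemma}[Dependence on the slope]\label{lem:Tp}
If $|p|,|p'|\in[\frac12,2]$ and $t\in\R$, then
\begin{equation}\label{eq:Tp}
|T_p(t)-t|\leq C\gamma|t|,
\qquad
|T_p(t)-T_{p'}(t)|\leq C\gamma|p-p'|\,|t|.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:T-lipschitz} with $\widehat g=0$. Since
$F(g_p\,p\otimes p)=f=F(g_{p'}\,p'\otimes p')$, we have
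$$
\frac\lambda4|g_p-g_{p'}|
\leq\bigl|F(g_{p'}\,p'\otimes p')-F(g_{p'}\,p\otimes p)\bigr|
\leq C|p-p'|\,|f|.
$$
Integrating and using \eqref{eq:T-lipschitz} gives the second bound.
\end{proof}

\subsection{Passage to the limit across the layer}

The next lemma is used twice: case (a) in the improvement of flatness, and
case (b) in the final blow-up.

\begin{lemma}[Limiting equation]\label{lem:limit}
Let $u_j$ solve $F_j(D^2u_j)=f_j(u_j)$ in a ball $\Omega$, with strength
$\gamma_j\to0$ and thickness $\eta_j$. Let $p_j\to p$, with
$\frac12\leq|p_j|\leq2$, and let $e_j\in(0,1]$. Assume that either
$$
\text{\rm(a)}\quad e_j\to0\ \text{ and }\ \eta_j\to0,
\qquad\text{or}\qquad
\text{\rm(b)}\quad e_j=1\ \text{ for all }j.
$$
Write $g_j$ and $T_j$ for the functions $g_{p_j}$ and $T_{p_j}$ built from
$F_j$ and $f_j$, and put
\begin{equation}\label{eq:wj}
w_j:=\frac{T_j(u_j)-p_j\cdot x}{e_j},
\qquad
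G_j(M):=\frac{F_j(e_jM)}{e_j}.
\end{equation}
If the $w_j$ are uniformly bounded and $G_j\to G$ locally uniformly, then
$$
G(D^2w_*)\leq0\leq G(D^2w^*)\qquad\text{in }\Omega.
$$
\end{lemma}

\begin{proof}
Replacing $u_j$, $p_j$, $F_j(M)$, $f_j(s)$ by $-u_j$, $-p_j$, $-F_j(-M)$,
$-f_j(-s)$ changes $T_j(t)$ into $-T_j(-t)$ and $w_j$ into $-w_j$. It is
therefore enough to treat $w_*$. Suppose that $w_*-P$ has a local minimum at
$x_0$, where $P$ is a quadratic polynomial whose Hessian $A$ satisfies
$G(A)>0$. Subtracting a small multiple of $|x-x_0|^2$ from $P$, we make the
minimum strict.

\medskip
\noindent\emph{Step 1: a nonvanishing gradient.}
We may assume that
$$
\xi:=\lim_{j\to\infty}\bigl(p_j+e_j\nabla P(x_0)\bigr)\neq0.
$$
Indeed, $\xi=p$ in case (a). In case (b), suppose that $p+\nabla P(x_0)=0$.
Since $G(A)>0$, the matrix $A$ has a unit eigenvector $\nu$ with eigenvalue
$\mu>0$. For $t>0$, let $x_t$ minimize $w_*-P-t\,\nu\cdot x$ over a fixed
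small closed ball about $x_0$. Comparing the values at $x_t$ and $x_0$ gives
$\nu\cdot(x_t-x_0)\geq0$, and so
$$
\nu\cdot\bigl(p+\nabla P(x_t)+t\nu\bigr)=\mu\,\nu\cdot(x_t-x_0)+t>0.
$$
For small $t$ the point $x_t$ is interior. We replace $x_0$ by $x_t$ and $P$
by $P+t\,\nu\cdot x$, and make the minimum strict as before.

\medskip
\noindent\emph{Step 2: the corrected profile.}
For a constant $K>0$ to be chosen, set
$$
m_j:=|f_j|+\min\left\{1,\frac{|f_j|}{e_j}\right\},
\qquad
\widehat g_j:=g_j+Ke_jm_j.
$$
The function $m_j$ is continuous. Its integral is at most $\gamma_j+\eta_j$
in case (a) and at most $2\gamma_j$ in case (b). Thus $m_j$ and
$\widehat g_j$ tend to zero in $L^1(\R)$. The $u_j$ are uniformly bounded,
because $|u_j|\leq2|T_j(u_j)|$. By \eqref{eq:T-lipschitz}, for large $j$,
$$
\widehat w_j:=\frac{T[\widehat g_j](u_j)-p_j\cdot x}{e_j}
\qquad\text{satisfies}\qquad
|\widehat w_j-w_j|\leq3K\norm{m_j}_{L^1}|u_j|\longrightarrow0
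$$
uniformly. So $w_*$ is also the lower relaxed limit of $\widehat w_j$. Along
a subsequence, $\widehat w_j-P$ has local minima at points $x_j\to x_0$.

Let $\varphi_j$ be the inverse of $T[\widehat g_j]$. Since $\varphi_j$ is
increasing, there is a constant $c_j$ such that the $C^2$ function
$\varphi_j(p_j\cdot x+e_jP+c_j)$ touches $u_j$ from below at $x_j$. By
\eqref{eq:ode} and the equation for $u_j$,
\begin{equation}\label{eq:contact}
f_j\geq F_j\bigl(e_ja_jA+\widehat g_j\,\xi_j\otimes\xi_j\bigr),
\qquad
\xi_j:=p_j+e_j\nabla P(x_j)\longrightarrow\xi.
\end{equation}
Here $a_j\in[\frac12,2]$ is the value of $\varphi_j'$ at the contact, and
$a_j\to1$. In \eqref{eq:contact} and in Step~3, the functions $f_j$, $g_j$,
$\widehat g_j$, and $m_j$ are evaluated at $u_j(x_j)$.

\medskip
\noindent\emph{Step 3: absorption of the errors.}
We have $|g_j|\leq4|f_j|/\lambda$ and
$|\xi_j-p_j|\leq e_j\sup_\Omega|\nabla P|$. The Lipschitz continuity of $F_j$
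and \eqref{eq:additive} give, respectively,
\begin{align*}
F_j(e_ja_jA+g_j\,\xi_j\otimes\xi_j)
&\geq F_j(e_ja_jA+g_j\,p_j\otimes p_j)-C_1e_j|f_j|,\\
F_j(e_ja_jA+g_j\,p_j\otimes p_j)
&\geq F_j(e_ja_jA)+F_j(g_j\,p_j\otimes p_j)-C_1\min\{e_j,|f_j|\},
\end{align*}
where $C_1$ depends on $P$, $\Omega$, $\lambda$, and $\Lambda$, but not on
$K$ or $j$. The two errors add up to $C_1e_jm_j$, and
$F_j(g_j\,p_j\otimes p_j)=f_j$. By ellipticity, the remaining term
$Ke_jm_j\,\xi_j\otimes\xi_j$ in \eqref{eq:contact} raises $F_j$ by at least
$\lambda Ke_jm_j|\xi_j|^2$. Therefore
$$
f_j\geq e_jG_j(a_jA)+f_j+\bigl(\lambda K|\xi_j|^2-C_1\bigr)e_jm_j.
$$
Take $K$ with $\lambda K|\xi|^2>C_1$. Then $G_j(a_jA)\leq0$ for large $j$,
and in the limit $G(A)\leq0$. This is a contradiction.
\end{proof}

\section{Flatness decay and slope stability}\label{sec:flatness}

In this section we show that the slope of a flat solution changes little as
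the scale decreases. For a solution $u$ in $B_1$ with $u(0)=0$, define
$$
E(u,r,p):=\frac1r\norm{T_p(u)-p\cdot x}_{L^\infty(B_r)},
\qquad 0<r\leq1,\quad\tfrac12\leq|p|\leq2.
$$
Passing from $u$ to $u_r(x):=u(rx)/r$ preserves the strength and divides the
thickness by $r$. It changes $g_p(s)$ into $rg_p(rs)$, and hence $T_p(t)$
into $T_p(rt)/r$. Consequently,
\begin{equation}\label{eq:E-scaling}
E(u_r,\rho,p)=E(u,r\rho,p).
\end{equation}
With $C_0$ and $\sigma$ from Theorem~\ref{thm:interior}, fix a universal
$\theta\in(0,\frac12)$ such that $C_0\theta^\sigma\leq\frac14$.

\subsection{Improvement of flatness}

We first consider one step, at a scale where the layer is thin.

\begin{lemma}[One-step improvement]\label{lem:step}
There is a universal $\kappa>0$ with the following property. Let $u$ be a
solution in $B_1$ with $u(0)=0$, whose strength and thickness are at most
$\kappa$. If
$$
\tfrac34\leq|p|\leq\tfrac54,
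\qquad
0<e\leq\kappa,
\qquad
E(u,1,p)\leq e,
$$
then there is a vector $p'$ with $|p'-p|\leq C_0e$ and
$E(u,\theta,p')\leq e/2$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_j,p_j,e_j$ with
$\gamma_j,\eta_j,e_j\to0$. Define $w_j$ and $G_j$ by \eqref{eq:wj}, so that
$|w_j|\leq1$ and $w_j(0)=0$. Passing to a subsequence, we have $p_j\to p$ and
$G_j\to G\in\EE$.

\medskip
\noindent\emph{Step 1: convergence off a hyperplane.}
Let $I_j$ be the interval of length $\eta_j$ outside which $f_j$ vanishes.
Pick $t_j\in T_j(I_j)$, and assume that $t_j\to t\in[-\infty,\infty]$. Let
$H:=\{x:p\cdot x=t\}$, which is empty if $t$ is infinite. For $x\in B_1$,
$$
u_j(x)\in I_j
\quad\Longrightarrow\quad
|p_j\cdot x-t_j|\leq e_j+2\eta_j.
$$
If $B\Subset B_1\setminus H$ is a ball and $j$ is large, it follows that the
interval $u_j(B)$ does not meet $I_j$. On this interval $f_j$ vanishes and
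$T_j$ is affine. Thus, in $B$, the function $w_j$ is a positive multiple of
$u_j$ plus an affine function, and it solves a homogeneous equation with
operator in $\EE$. By Theorem~\ref{thm:interior} and a diagonal argument, a
subsequence of $w_j$ converges locally uniformly in $B_1\setminus H$. The
relaxed limits of this subsequence satisfy
\begin{equation}\label{eq:off-H}
w^*=w_*\qquad\text{in }B_1\setminus H.
\end{equation}

\medskip
\noindent\emph{Step 2: convergence on the hyperplane.}
By Lemma~\ref{lem:limit}(a), $G(D^2w_*)\leq0\leq G(D^2w^*)$ in all of $B_1$.
Let $x_0\in H\cap B_1$ and $B_\rho(x_0)\Subset B_1$, and let $d(x)$ be the
signed distance to $H$. For $\tau>0$ put
$$
D:=B_\rho(x_0)\cap\{|d|<\tau\},
\qquad
\psi(x):=\frac{2|x-x_0|^2}{\rho^2}+b\bigl(\tau^2-d(x)^2\bigr),
$$
where $b$ is defined by $2\lambda b=1+4n\Lambda/\rho^2$. Ellipticity gives
$G(M+D^2\psi)\leq G(M)-1$ for all $M$, so $G(D^2(w_*+\psi))\leq-1$.

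At a point of $\partial D$, either $|x-x_0|=\rho$, and then
$\psi\geq2\geq w^*-w_*$, or $|d|=\tau$, and then $\psi\geq0=w^*-w_*$ by
\eqref{eq:off-H}. Theorem~\ref{thm:comparison} yields $w^*\leq w_*+\psi$ in
$D$. In particular,
$$
w^*(x_0)\leq w_*(x_0)+b\tau^2.
$$
Letting $\tau\downarrow0$, we find that $w^*=w_*$ throughout $B_1$. Hence
$w_j$ converges locally uniformly in $B_1$ to a solution $w$ of $G(D^2w)=0$,
with $|w|\leq1$ and $w(0)=0$.

\medskip
\noindent\emph{Step 3: the new slope.}
Let $q:=\nabla w(0)$. By Theorem~\ref{thm:interior} and the choice of
$\theta$, we have $|q|\leq C_0$ and $|w-q\cdot x|\leq\theta/4$ in $B_\theta$.
Set $p_j':=p_j+e_jq$, so that $\frac12\leq|p_j'|\leq2$ for large $j$. Since
the $u_j$ are uniformly bounded, the second estimate in \eqref{eq:Tp} gives
$$
|T_{p_j'}(u_j)-p_j'\cdot x|
\leq e_j|w_j-q\cdot x|+C\gamma_je_j
\leq e_j\left(\frac\theta4+o(1)\right)
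\qquad\text{in }B_\theta.
$$
For large $j$ the vector $p_j'$ has both required properties, contrary to the
choice of the sequence.
\end{proof}

\subsection{Iteration down to the layer}

We repeat this step until the layer is no longer thin. At that scale the
right-hand side is small in $L^\infty$, and the interior estimate applies.

\begin{proposition}[Slope stability]\label{prop:slope}
There is a universal $\delta_0>0$ with the following property. Let
$0<\delta\leq\delta_0$, and let $u$ be a solution in $B_1$ of strength
$\gamma\leq\delta$ and of any thickness $\eta$. If
$$
u(0)=0,\qquad |p|=1,\qquad\norm{u-p\cdot x}_{L^\infty(B_1)}\leq\delta,
$$
then $|\nabla u(0)-p|\leq C\delta$.
\end{proposition}

\begin{proof}
By the first estimate in \eqref{eq:Tp}, $E(u,1,p)\leq e_0:=C_2\delta$ for a
universal $C_2\geq1$. Choose $\delta_0$ so small that $e_0\leq\kappa$ and
$2C_0e_0\leq\frac14$. Let $k\geq0$ be the least integer with
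$\eta\theta^{-k}>\kappa$. We claim that there are vectors
$p_0=p,p_1,\dots,p_k$ such that
\begin{equation}\label{eq:iteration}
E(u,\theta^i,p_i)\leq2^{-i}e_0,
\qquad
|p_i-p|\leq2C_0e_0(1-2^{-i}).
\end{equation}
Suppose that \eqref{eq:iteration} holds for some $i<k$. Then
$\frac34\leq|p_i|\leq\frac54$, and $u_{\theta^i}$ has strength
$\gamma\leq\kappa$ and thickness $\eta\theta^{-i}\leq\kappa$. In view of
\eqref{eq:E-scaling}, Lemma~\ref{lem:step} applies to $u_{\theta^i}$ with
$e=2^{-i}e_0$ and provides $p_{i+1}$. This proves the claim.

Let $U:=u_{\theta^k}$. Then $E(U,1,p_k)\leq e_0$, so $|U|\leq C$ in $B_1$.
Using \eqref{eq:Tp} and \eqref{eq:iteration}, we get
$$
\norm{U-p\cdot x}_{L^\infty(B_1)}\leq C\gamma+e_0+|p_k-p|\leq C\delta.
$$
The thickness of $U$ exceeds $\kappa$, so the right-hand side of its equation
is bounded by $\delta/\kappa$. Theorem~\ref{thm:interior}, applied to
$U-p\cdot x$, gives $|\nabla U(0)-p|\leq C\delta$. Finally,
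$\nabla U(0)=\nabla u(0)$.
\end{proof}

\section{Blow-up and completion of the proof}\label{sec:completion}

A counterexample to Theorem~\ref{thm:normalized} has small slope at unit
scale and slope at least two at the origin. We blow up at an intermediate
scale where the slope equals one.

\begin{proof}[Proof of Theorem~\ref{thm:normalized}]
If the theorem is false, there are solutions $v_j$ in $B_1$, of strength
$\gamma_j\to0$, with
$$
v_j(0)=0,\qquad
\norm{v_j}_{L^\infty(B_1)}\to0,\qquad
|\nabla v_j|\leq4,\qquad
|\nabla v_j(0)|\geq2.
$$
The function $r\mapsto r^{-1}\norm{v_j}_{L^\infty(B_r)}$ is continuous on
$(0,1]$ and tends to $|\nabla v_j(0)|$ as $r\downarrow0$. For large $j$ it is
less than one at $r=1$, so it equals one at some $r_j$. Moreover,
$r_j=\norm{v_j}_{L^\infty(B_{r_j})}\to0$. The functions
$$
U_j(x):=\frac{v_j(r_jx)}{r_j},\qquad x\in B_{1/r_j},
$$
are $4$-Lipschitz solutions of strength $\gamma_j$, and
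\begin{equation}\label{eq:blowup}
U_j(0)=0,\qquad
\norm{U_j}_{L^\infty(B_1)}=1,\qquad
|\nabla U_j(0)|\geq2.
\end{equation}
Along a subsequence, $U_j\to U$ locally uniformly in $\R^n$, and the
operators in the equations for $U_j$ converge to some $G\in\EE$.

Apply Lemma~\ref{lem:limit}(b) to $U_j$ in an arbitrary ball, with all $p_j$
equal to a fixed unit vector $\nu$. By \eqref{eq:Tp}, the functions $w_j$
converge uniformly there to $U-\nu\cdot x$. Hence $G(D^2U)=0$ in $\R^n$.
Since $|U(x)|\leq4|x|$, Theorem~\ref{thm:interior} applied to $U(Rx)/R$ gives
$$
[\nabla U]_{C^{0,\sigma}(B_{R/2})}\leq4C_0R^{-\sigma}
\qquad\text{for every }R>0.
$$
Thus $U(x)=p\cdot x$ for some vector $p$, and $|p|=1$ by \eqref{eq:blowup}.
Proposition~\ref{prop:slope} now shows that $\nabla U_j(0)\to p$, which
contradicts $|\nabla U_j(0)|\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:normalized} with Proposition~\ref{prop:reduction}.
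\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF}
H.~W. Alt, L.~A. Caffarelli, and A.~Friedman,
\emph{Variational problems with two phases and their free boundaries},
Trans. Amer. Math. Soc. \textbf{282} (1984), 431--461.

\bibitem{BP}
G.~Barles and B.~Perthame,
\emph{Discontinuous solutions of deterministic optimal stopping time problems},
RAIRO Mod\'el. Math. Anal. Num\'er. \textbf{21} (1987), 557--579.

\bibitem{BSS}
G.~Barles, H.~M. Soner, and P.~E. Souganidis,
\emph{Front propagation and phase field theory},
SIAM J. Control Optim. \textbf{31} (1993), 439--469.

\bibitem{BCN}
H.~Berestycki, L.~A. Caffarelli, and L.~Nirenberg,
\emph{Uniform estimates for regularization of free boundary problems},
Analysis and Partial Differential Equations, Lecture Notes in Pure and Appl.
Math. \textbf{122}, Dekker, 1990, 567--619.

\bibitem{Caffarelli}
L.~A. Caffarelli,
\emph{Interior a priori estimates for solutions of fully non-linear equations},
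Ann. of Math. (2) \textbf{130} (1989), 189--213.

\bibitem{CC}
L.~A. Caffarelli and X.~Cabr\'e,
\emph{Fully Nonlinear Elliptic Equations},
Amer. Math. Soc. Colloq. Publ. \textbf{43}, 1995.

\bibitem{CJK}
L.~A. Caffarelli, D.~Jerison, and C.~E. Kenig,
\emph{Some new monotonicity theorems with applications to free boundary
problems}, Ann. of Math. (2) \textbf{155} (2002), 369--404.

\bibitem{CIL}
M.~G. Crandall, H.~Ishii, and P.-L. Lions,
\emph{User's guide to viscosity solutions of second order partial differential
equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

\bibitem{DeSilva}
D.~De Silva,
\emph{Free boundary regularity for a problem with right hand side},
Interfaces Free Bound. \textbf{13} (2011), 223--238.

\bibitem{DFS}
D.~De Silva, F.~Ferrari, and S.~Salsa,
\emph{Free boundary regularity for fully nonlinear non-homogeneous two-phase
problems}, J. Math. Pures Appl. (9) \textbf{103} (2015), 658--694.

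\bibitem{DS}
D.~De Silva and O.~Savin,
\emph{Lipschitz regularity of solutions to two-phase free boundary problems},
Int. Math. Res. Not. IMRN (2019), 2204--2222; arXiv:1702.02958.

\bibitem{Evans}
L.~C. Evans,
\emph{The perturbed test function method for viscosity solutions of nonlinear
PDE}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989), 359--375.

\bibitem{IS}
C.~Imbert and L.~Silvestre,
\emph{$C^{1,\alpha}$ regularity of solutions of some degenerate fully
non-linear elliptic equations}, Adv. Math. \textbf{233} (2013), 196--206;
arXiv:1201.3739.

\bibitem{Modica}
L.~Modica,
\emph{A gradient bound and a Liouville theorem for nonlinear Poisson
equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.

\bibitem{NST}
T.~M. Nascimento, A.~Sobral, and E.~V. Teixeira,
\emph{Uniform Lipschitz regularity for two-phase singularly perturbed fully
nonlinear elliptic equations}, preprint (2026), arXiv:2608.16653.

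\bibitem{PT}
D.~M. Pellegrino and E.~V. Teixeira,
\emph{Two-phase Bernoulli free boundary problems in Hilbert space},
preprint (2026), arXiv:2612.44927.

\bibitem{PQS}
P.~Pol\'a\v{c}ik, P.~Quittner, and P.~Souplet,
\emph{Singularity and decay estimates in superlinear problems via
Liouville-type theorems, I: Elliptic equations and systems},
Duke Math. J. \textbf{139} (2007), 555--579.

\bibitem{RT}
G.~C. Ricarte and E.~V. Teixeira,
\emph{Fully nonlinear singularly perturbed equations and asymptotic free
boundaries}, J. Funct. Anal. \textbf{261} (2011), 1624--1673.

\bibitem{Savin}
O.~Savin,
\emph{Small perturbation solutions for elliptic equations},
Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\end{thebibliography}

\end{document}
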